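\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fM}{\mathfrak{M}}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}

\title{Orders of Finite Elasticity in Semisimple Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

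\begin{document}
\maketitle

\begin{abstract}
Let $\cO$ be an arbitrary order in a semisimple algebra over a number field.
We prove that $\cO$ has finite elasticity if and only if it is Hermite and each of its completions is a product of orders in division algebras and orders from an explicit family, which we call nearly hereditary.
This removes both hypotheses from a theorem of Barendrecht on central simple algebras, and shows that his criterion has to be changed for orders that are not tiled.
In an algebra of dimension $d\ge 2$, finiteness is decided by the $d$-th refined elasticity, and in general by no earlier one.
\end{abstract}

\section{Introduction}

In a noetherian ring $\cO$, the monoid $\cO^\bullet$ of non-zero-divisors is generated by its units and its atoms, but one element may be a product of $k$ atoms and also of $l\neq k$ atoms.
The \emph{elasticity} $\rho(\cO)$ is the supremum of the ratios of two lengths of the same non-unit.
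The \emph{refined elasticity} $\rho_k(\cO)$ records how long a factorization of a product of at most $k$ atoms can be.
The first question about these invariants is when they are finite.

Let $R_S$ be a ring of $S$-integers in a number field $K$, and let $\cO$ be an $R_S$-order in a finite-dimensional semisimple $K$-algebra $A$.
For an order in a number field the answer is classical: the elasticity is finite exactly when only one prime of the maximal order lies over each prime of $\cO$ (see \cite{HK} and \cite[Theorem 3.7.1]{GHK}).
For central simple $A$, maximal and hereditary orders were studied by Estes \cite{Estes} and Smertnig \cite{Sme13,Sme19}, and Baeth and Smertnig \cite{BS} settled the question for quaternion orders over discrete valuation rings.

The closest earlier result is due to Barendrecht \cite[Theorem 5.5]{Bar}.
He takes $A$ central simple and makes two assumptions.
The first is that $\cO$ is \emph{Hermite}, meaning that stably free $\cO$-modules are free.
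The second is that $A$ is a quaternion algebra, or that $\cO_\fp$ is tiled whenever $A_\fp$ is not a division algebra.
He then shows that $\rho(\cO)<\infty$ if and only if $\rho_2(\cO)<\infty$, if and only if $\cO_\fp$ is hereditary whenever $A_\fp$ is not a division algebra.
In this paper we drop both assumptions and allow $A$ to be semisimple.

Our first result, Theorem~\ref{thm:nonhermite}, is that every non-Hermite order satisfies $\rho_2(\cO)=\infty$.
Infinite elasticity was known for non-Hermite maximal orders over the full ring of integers \cite[Theorem 1.2]{Sme13}.

Our second result, Theorem~\ref{thm:local}, classifies the $p$-adic orders of finite elasticity.
They are the direct products of orders in division algebras and of the \emph{nearly hereditary} orders of Definition~\ref{def:near}.
The latter are given by an explicit matrix shape with a parameter $t\geq1$, and their elasticity is exactly $2t-1$.
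They need not be hereditary, so Barendrecht's criterion does not extend as it stands.
For instance, if $\mathcal H$ is the ring of Hurwitz quaternions, then
\begin{equation}\label{eq:hurwitz}
\begin{pmatrix}\mathcal H&\mathcal H\\ 2\mathcal H&\Z+2\mathcal H\end{pmatrix}
\end{equation}
has elasticity $3$, although it is not hereditary at $2$.

These results combine to give the main theorem, Theorem~\ref{thm:main}: \emph{an order has finite elasticity if and only if it is Hermite and all of its completions are products of the above kind.}
The theorem includes an explicit upper bound, which improves Barendrecht's bound for non-hereditary orders.
It also shows that finiteness can be tested on $\rho_d(\cO)$, where $d=\dim_KA\geq 2$.
This index is optimal for semisimple algebras.
For central simple algebras we do not determine the optimal index, but we show that $\rho_2$ is insufficient already for $M_3(\Q)$.
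As applications, $\Z[G]$ has infinite elasticity for every finite group $G\ne1$, and for $r\ge2$ the ring $M_r(\cO)$ has finite elasticity precisely when $\cO$ is hereditary.

\section{Preliminaries}

\subsection{Elasticities}
Let $H$ be a cancellative atomic monoid, and let $L(a)$ be the set of lengths of the factorizations of $a\in H$ into atoms. We put
\[
\rho(H)=\sup_{a\notin H^\times}\frac{\sup L(a)}{\min L(a)},\qquad
\rho_k(H)=\sup\{\sup L(a)\mid \min L(a)\le k\}.
\]
Then $\rho_k(H)$ is non-decreasing in $k$, and $\rho_k(H)\le k\rho(H)$.
If a homomorphism $H\to\Z$ sends every atom into the interval $[1,C]$, then $\rho(H)\le C$.
The invariants of a ring $\cO$ are those of $\cO^\bullet$.
The \emph{Davenport constant} $\mathsf D(G)$ of a finite abelian group $G$ is the least $l$ such that every sequence of $l$ elements of $G$ has a non-empty subsequence with product $1$.

\subsection{Orders over Local Fields}
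Our references for orders are \cite{Reiner,CR}.
Let $F$ be a finite extension of $\Q_p$ with valuation ring $R$ and uniformizer $\pi$.
A \emph{$p$-adic order} is an $R$-order $\Lambda$ in a finite-dimensional semisimple $F$-algebra $B$.
The reduced norm maps $B^\times$ onto the unit group of the center of $B$.
For $x\in B^\times$ let $w(x)$ be the sum of the normalized valuations of the components of $\nrd x$.
Elements outside $B^\times$ are called \emph{singular}.
We have $\Lambda^\bullet=\Lambda\cap B^\times$, and $x\in\Lambda^\bullet$ is a unit if and only if $w(x)=0$.
The ring $\Lambda$ is profinite, $\Lambda^\bullet$ is dense in it, and $\Lambda^\times$ is open and closed.

The letter $D$ denotes a finite-dimensional division algebra over $F$, not necessarily central.
On $D$ the function $w$ is a valuation with value group $\Z$.
We write $\Delta$ for the valuation ring and $\fP=\varpi\Delta$ for its maximal ideal.
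An order $\Gamma\subset D$ is a local ring with radical $\Gamma\cap\fP$.
An order in $M_m(D)$ is \emph{tiled} if it contains a conjugate of $\diag(\Delta,\dots,\Delta)$.
The notation $\Lambda=(\Lambda_{ij})\subset M_m(D)$ means that $\Lambda$ contains the diagonal matrix units $e_1,\dots,e_m$, and that $\Lambda_{ij}\subset D$ is its lattice of $(i,j)$-entries.

Every $p$-adic order is semiperfect.
Thus $1$ is a sum of orthogonal primitive idempotents $e_i$, the rings $e_i\Lambda e_i$ are local, and every primitive idempotent is conjugate under $\Lambda^\times$ to some $e_i$.
Moreover, two idempotents of the form $ab$ and $ba$ are conjugate.

It will be essential to factor singular elements too.
We call a non-unit of $\Lambda$, singular or not, \emph{irreducible} if it is not a product of two non-units.
The atoms are the irreducible elements that lie in $\Lambda^\bullet$.
Part 2 of the next lemma extends \cite[Lemma 4.5]{Bar}, and the argument for part 3 is taken from \cite[Section 2]{BS}.

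\begin{lemma}\label{lem:irr}
Let $\Lambda\subset B$ be a $p$-adic order.
\begin{enumerate}
\item The irreducible elements form an open set. In particular each of them is a limit of atoms.
\item If $e\in\Lambda$ is idempotent and $x$ is irreducible in $e\Lambda e$, then $x+1-e$ is irreducible in $\Lambda$.
\item If $\Lambda$ is a local ring, then every non-unit outside $\pi\Lambda$ is a product of fewer than $\dim_FB$ irreducible elements.
\end{enumerate}
\end{lemma}

\begin{proof}
The set of non-units is open and compact, so the set of products of two non-units is compact. This gives 1.

For 2, put $f=1-e$ and let $x+f=bc$.
Then $fbc=bcf=f$, so $(fb)(cf)=f$, and $(cf)(fb)=cfb$ is an idempotent conjugate to $f$.
Replacing $(b,c)$ by $(b\epsilon,\epsilon^{-1}c)$ for a suitable unit $\epsilon$, we may assume $cfb=f$.
Now $bf=bcfb=fb$ and $fc=cfbc=cf$.
Hence $fb$ and $fc$ are mutually inverse in $f\Lambda f$, and $x=(eb)(ec)$ in $e\Lambda e$.
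One of $eb,ec$ is a unit of $e\Lambda e$, so one of $b,c$ is a unit of $\Lambda$.

For 3, let $J$ be the radical and $d=\dim_FB$.
The algebra $\Lambda/\pi\Lambda$ has dimension $d$, so $J^d\subset\pi\Lambda$.
Any expression of the given element as a product of non-units therefore has fewer than $d$ factors.
In a longest one, all factors are irreducible.
\end{proof}

\begin{lemma}\label{lem:idem}
Suppose that a $p$-adic order $\Lambda$ has no singular irreducible element.
Then every singular $x\in\Lambda$ can be written as $x=bec$, with $b,c\in\Lambda$ and an idempotent $e\neq1$ of $\Lambda$.
\end{lemma}

\begin{proof}
Every singular element is a product of two non-units, at least one of which is singular.
So there are singular elements $x=x_0,x_1,\dots$ with $x_i=b_ix_{i+1}c_i$, where $b_i$ or $c_i$ is a non-unit.
These properties persist if we pass to a subsequence containing $x_0$, so we may assume that $x_i\to y$.
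By compactness $x=b'yc'$ and $y=byc$ for certain $b,c,b',c'\in\Lambda$, where $b$ or $c$ is a non-unit.
As $\Lambda$ is profinite, $b^{j!}$ and $c^{j!}$ converge to idempotents $e$ and $e'$, not both equal to $1$.
Then $y=eye'$, whence $y=ey=ye'$, and the claim follows.
\end{proof}

\subsection{Ideles}\label{sec:ideles}
Let $K$ be a number field, $S$ a finite set of places containing the archimedean ones, and $\cO$ an $R_S$-order in a finite-dimensional semisimple $K$-algebra $A$ with center $Z$.
We use $\fp$ for maximal ideals of $R_S$, and $\fq$ for maximal ideals of the integral closure of $R_S$ in $Z$.
Subscripts denote completions, so that $A_\fp=\prod_{\fq\mid\fp}A_\fq$.
Let $\widehat A^\times$ be the group of ideles of $A$ outside $S$.
Put $\widehat\cO^\times=\prod_\fp\cO_\fp^\times$ and $\widehat\cO^\bullet=\widehat A^\times\cap\prod_\fp\cO_\fp$.
For $\alpha\in\widehat A^\times$ we write $\alpha\cO=A\cap\prod_\fp\alpha_\fp\cO_\fp$ and $|\alpha|=\sum_\fp w(\alpha_\fp)$, and we let $[\alpha]$ be the class of $\nrd\alpha$ in
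\[
\cC=\widehat Z^\times/\nrd(A^\times)\nrd(\widehat\cO^\times).
\]
This is a quotient of a product of ray class groups.
It is therefore finite, and it is generated by the classes of uniformizers at the primes $\fq$ outside any given finite set.

We need two classical theorems.
By Fr\"ohlich \cite[I and II, p.~115]{Fro}, \emph{$\cO$ is Hermite if and only if $\alpha\cO$ is principal whenever $[\alpha]=1$}; see also \cite[Section 1]{SV}.
The second is strong approximation \cite[\S51]{CR}.
\emph{Let $A'$ be central simple over a number field, and let $T$ be a finite set of places containing the archimedean ones.
Unless $A'_v$ is a noncommutative division algebra for all $v\in T$, the elements of $A'$ of reduced norm $1$ are dense in the ideles outside $T$ of reduced norm $1$.}
The exception can only occur for quaternion division algebras.
In particular, $\cO$ is Hermite if $A$ has no such component.

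The next lemma is a form of the transfer principle of \cite[Section 3]{Bar}.

\begin{lemma}\label{lem:transfer}
If $\cO$ is Hermite, then $\cO^\bullet$ has the same sets of lengths as
\[H(\cO)=\{\alpha\in\widehat\cO^\bullet\mid[\alpha]=1\}.\]
\end{lemma}

\begin{proof}
The map $\alpha\mapsto\alpha\cO$ is a bijection from $H(\cO)/\widehat\cO^\times$ onto $\{a\cO\mid a\in\cO^\bullet\}$, under which left divisibility corresponds to reverse inclusion.
In either monoid, the lengths of an element are thus the lengths of the unrefinable chains of principal right ideals from $\cO$ down to its ideal.
\end{proof}

\section{Non-Hermite Orders}

Following the strategy that Smertnig \cite{Sme13} used for maximal orders, we build atoms from long chains of non-principal ideals.
We find such chains along the axis of a translation of a Bruhat--Tits tree.

\begin{theorem}\label{thm:nonhermite}
If the $R_S$-order $\cO\subset A$ is not Hermite, then $\rho_2(\cO)=\infty$.
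\end{theorem}

\begin{proof}
Choose a non-principal $I=\alpha\cO$ with $[\alpha]=1$, and let $\cO'$ be its left order.
Let $A_1,\dots,A_r$ be the simple components of $A$ that have degree $2$ over their centers $Z_1,\dots,Z_r$.
For each $j$ choose a quadratic field extension of $Z_j$ inside $A_j$.
Let $R_j$ be the integral closure of $R_S$ in that field, and choose $0\neq f\in R_S$ with $fR_j\subset\cO'$ for all $j$.

The primes of $R_j$ with a generator congruent to $1$ modulo $f$ have positive density, and those that are not split over $Z_j$ have density zero.
So we can choose such a generator of a split prime, lying over $\fq_j$ and $\fp_j$ say, such that $\cO_{\fp_j}$ is maximal, $\alpha_{\fp_j}$ is a unit, and $A_{\fq_j}\cong M_2(Z_{\fq_j})$.
Let $\gamma_j\in A$ have this generator as its $A_j$-component, and $1$ in all other components.
Let $\bar\gamma_j$ be obtained in the same way from the conjugate generator.
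Then $\gamma_j$ and the central element $\pi_j=\gamma_j\bar\gamma_j$ lie in $\cO'$ and are units away from $\fq_j$.
At $\fq_j$, the element $\pi_j$ is a uniformizer and $\gamma_j$ has eigenvalues of valuations $0$ and $1$.
Since $\cO$ and $\cO'$ are locally conjugate, $\pi_j$ is also a non-unit of $\cO^\bullet$.

Consider the fractional right $\cO$-ideals that agree with $I$ away from $\fq_1,\dots,\fq_r$.
By Morita equivalence they correspond, preserving inclusions, to tuples $(Y_1,\dots,Y_r)$ of lattices $Y_j\subset Z_{\fq_j}^2$.
Left multiplication by $\gamma_j$ or $\pi_j$ acts on $Y_j$ alone and preserves isomorphism classes of ideals.
Hence being principal is a property of the tuple $(v_1,\dots,v_r)$ of homothety classes, and we view $v_j$ as a vertex of the Bruhat--Tits tree at $\fq_j$.
The eigenvalues of $\gamma_j$ differ by a unit, so the $j$-th lattice of $I$ has a basis of eigenvectors.
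The orbit of its vertex under $\gamma_j$ is therefore a line $\ell_j$ in the tree, which $\gamma_j$ translates by one step.
No tuple in $\ell_1\times\dots\times\ell_r$ is principal.

On the other hand, a principal tuple exists.
Indeed, $a^{-1}\alpha\epsilon^{-1}$ has reduced norm $1$ for some $a\in A^\times$ and $\epsilon\in\widehat\cO^\times$.
By strong approximation it lies in $a_1\eta\widehat\cO^\times$, where $a_1\in A^\times$ and $\eta$ is trivial away from the $\fq_j$.
Then $aa_1\cO$ agrees with $I$ away from the $\fq_j$.

Choose a principal tuple with $\sum_j\operatorname{dist}(v_j,\ell_j)$ minimal.
After renumbering, $s=\operatorname{dist}(v_1,\ell_1)\geq1$.
From now on we keep lattices $Y_2,\dots,Y_r$ representing $v_2,\dots,v_r$ fixed.
For $k\ge1$ the geodesic from $v_1$ to $\gamma_1^kv_1$ has length $l=2s+k$.
Its end points are principal.
Its interior vertices are closer to $\ell_1$ than $v_1$ is, and so are not principal.
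Represent the end points by lattices $Y\supset Y'$ with $Y/Y'$ cyclic of length $l$.
Every lattice strictly between $Y$ and $Y'$, or strictly between $Y'$ and $\pi_1^lY$, represents an interior vertex.
If $b\cO$ and $b'\cO$ correspond to $Y$ and $Y'$, it follows that $b^{-1}b'$ and $b'^{-1}b\pi_1^l$ are atoms of $\cO$.
Their product is $\pi_1^l$.
Thus $\rho_2(\cO)\geq 2s+k$ for every $k$.
\end{proof}

\section{Nearly Hereditary Orders}

\begin{definition}\label{def:near}
Let $m\geq2$ and $t\geq1$.
A $p$-adic order $\Lambda=(\Lambda_{ij})\subset M_m(D)$ is in \emph{normal form of level $t$} if the following hold.
\begin{enumerate}
\item For $i\neq j$ the lattice $\Lambda_{ij}$ is a power of $\fP$. It equals $\Delta=\fP^0$ if $i<j$, and it contains $\fP$ if $j<i<m$.
\item $\Lambda_{mj}\cap\fP=\fP^t$ for $j=1,\dots,m$.
\item Every atom of $\Lambda_{11}$ has valuation $1$.
\end{enumerate}
An order isomorphic to one of these is \emph{nearly hereditary of level $t$}.
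\end{definition}

An order in normal form satisfies $M_m(\fP^t)\subset\Lambda\subset M_m(\Delta)$.
If $m\geq3$ or $t=1$, then $\Lambda_{ij}\Lambda_{ji}\subset\Lambda_{ii}$ gives $\fP\subset\Lambda_{ii}$ for all $i<m$, and condition 3 is automatic.
By \cite[Theorems 39.14 and 40.7]{Reiner}, the hereditary $p$-adic orders are, up to isomorphism, the direct products of rings $\Delta$ and of orders in normal form with $\Lambda_{ii}=\Delta$ for all $i$.
The latter have level $1$.

Condition 2 forces $\pi\in\fP^t$, and every such $t$ occurs: take
\begin{equation}\label{eq:example}
\Lambda_{ij}=\Delta\quad(i<m),\qquad \Lambda_{mj}=\fP^t\quad(j<m),\qquad \Lambda_{mm}=R+\fP^t.
\end{equation}
If $D\ne F$ is central, then $R+\fP^t\neq\Delta$, so these orders are not hereditary.

\begin{proposition}\label{prop:near}
Let $\Lambda$ be nearly hereditary of level $t$.
Then $w(x)\le 2t-1$ for every atom $x$, and $\rho(\Lambda)=2t-1$.
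\end{proposition}

\begin{proof}
Let $\Lambda$ be in normal form.
Write $i\sim j$ if $i=j$ or $\Lambda_{ij}=\Lambda_{ji}=\Delta$.
The classes of this equivalence relation are intervals, which we call blocks.
We prove the bound for an atom $x$ by induction on $m$, and freely multiply $x$ by units.

Suppose that $x_{ij}\in\Delta^\times$ for some $i\sim j$.
Exchanging two columns if necessary, we may assume $i=j$.
Clearing the $i$-th row and column, we get $x=x'+e_i$ with $x'$ an atom of $(1-e_i)\Lambda(1-e_i)$.
For $m\geq3$ this ring is in normal form of level $t$ or $1$, and induction applies.
For $m=2$ it is an order in $D$ containing $\fP^t$, so its elements of valuation at least $2t$ have $\varpi^t$ as a proper divisor.

We may thus assume that the reduction $\bar x$ of $x$ modulo $\fP$ is strictly block upper triangular.
In particular, the last row of $x$ has entries in $\fP^t$.

\emph{Case 1: the first $m-1$ rows of $\bar x$ are linearly dependent.}
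Adding multiples of later rows, we arrange that some row $i<m$ of $x$ has all entries in $\fP$.
Say that $i$ lies in the $r$-th block.
Choose $i_1<\dots<i_r=i$ with $i_l$ in the $l$-th block, and put $i_{r+1}=i_1$.
Let $\epsilon_1,\dots,\epsilon_{r-1}\in\Delta^\times$, and let $\epsilon_r$ have valuation $1$.
Let $b$ be the monomial matrix with $\epsilon_l$ in position $(i_l,i_{l+1})$ for $l\le r$, and with $1$ on the diagonal in the remaining rows.
Then $w(b)=1$.
Row $i_{l+1}$ of $y=b^{-1}x$ is $\epsilon_l^{-1}$ times row $i_l$ of $x$, and the other rows of $y$ are those of $x$.

For $l<r$, row $i_l$ of $x$ has entries in $\fP$ in the columns of the first $l$ blocks.
Also $\Lambda_{i_1j}=\Delta$ for all $j\neq i_1$.
Hence all off-diagonal entries of $y$ lie in the corresponding lattices of $\Lambda$.
If $m\geq3$, choose the $\epsilon_l$ so that the diagonal entries of $y$ in rows $i_1,\dots,i_r$ lie in $\{1\}\cup\fP$.
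If $m=2$, then $r=i=1$, and by condition 3 we can take for $\epsilon_1$ an atom of $\Lambda_{11}$ with $x_{11}\in\epsilon_1\Lambda_{11}$.
In both cases $b,y\in\Lambda$.
As $x=by$ is an atom, $w(x)=1$.

\emph{Case 2: the first $m-1$ rows of $\bar x$ are linearly independent.}
The first column of $\bar x$ vanishes, so deleting the last row and first column of $x$ leaves a matrix in $\mathrm{GL}_{m-1}(\Delta)$.
Adding $\fP^t$-multiples of the other rows, we bring the last row to the form $(z,0,\dots,0)$.
Then $w(x)=w(z)$.
If $w(z)\geq2t$, then $\diag(1,\dots,1,\varpi^t)$ is a proper left divisor of $x$.
Hence $w(x)\le2t-1$.

This proves the bound on atoms, and with it $\rho(\Lambda)\le2t-1$.
For the opposite inequality, note that $\varpi^{2t-1}$ is an atom of $\Lambda_{mm}$.
By Lemma~\ref{lem:irr}, $u=\diag(1,\dots,1,\varpi^{2t-1})$ is an atom of $\Lambda$, whereas $u'=\diag(\varpi^{2t-1},1,\dots,1)$ is a product of $2t-1$ atoms.
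Let $g\in\Lambda^\bullet$ be the monomial matrix with $g_{1m}=1$, $g_{m1}=\varpi^t$ and $g_{ii}=1$ for $1<i<m$.
Then $gu^k=u'^kg$.
For $l\in L(g)$ this element has the lengths $l+k$ and $l+(2t-1)k$.
Now let $k\to\infty$.
\end{proof}

For global orders we will need divisors whose norm we can control.

\begin{lemma}\label{lem:flex}
Let $\Lambda\subset M_m(D)$ be in normal form of level $t$, or let $m=1$ and $\fP^t\subset\Lambda$ with $t\geq1$.
Let $h\geq1$, and let $x\in\Lambda^\bullet$ satisfy $w(x)>m(2t+h-2)$.
Then $x$ is a product of two non-units, the first of which has an $h$-th power as its reduced norm.
\end{lemma}

\begin{proof}
Split off the last term of the Smith normal form of $x$ over $\Delta$.
This gives $x=x_0+u\varpi^s\phi$, where $x_0$ has rank $m-1$, $u$ is a column and $\phi$ a row over $\Delta$, and $s\geq2t+h-1$.
In particular $x_0\in\Lambda$.
Since $w$ is bounded on atoms, Lemma~\ref{lem:irr} shows that $\Lambda$ has no singular irreducible element.
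So $x_0=bec$ as in Lemma~\ref{lem:idem}.
The idempotent $1-e$ has rank one, and after conjugating it we may assume $1-e=e_i$.

Let $\delta\in D$ with $t\le w(\delta)\le s-t$.
Replace the $i$-th column of $b$ by $u\delta$, and the $i$-th row of $c$ by $\delta^{-1}\varpi^s\phi$.
The resulting matrices $b_\delta$ and $c_\delta$ are non-units of $\Lambda$ with $b_\delta c_\delta=x$.
Moreover $\nrd b_\delta=\nu\nrd\delta$, with $\nu\neq0$ independent of $\delta$.
The reduced norm of $D$ is surjective, and at least $h$ consecutive values are allowed for $w(\delta)$.
So $\nu\nrd\delta$ is an $h$-th power for some $\delta$.
\end{proof}

\section{Local Results}

\begin{definition}
A $p$-adic order is \emph{admissible} if it is a direct product of orders in division algebras and nearly hereditary orders.
\end{definition}

\subsection{The Classification}
We show that all other $p$-adic orders have infinite elasticity.
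The main step concerns $2\times2$ matrices.

\begin{lemma}\label{lem:two}
Let $\Lambda=\left(\begin{smallmatrix}\Gamma_1&M\\N&\Gamma_2\end{smallmatrix}\right)\subset M_2(D)$ be an order without singular irreducible elements.
Then $M$ and $N$ are powers of $\fP$, with exponents in $\Z$.
If $MN=\fP^t$ with $t\geq2$, then one of $\Gamma_1,\Gamma_2$ has radical $\fP^t$, and all atoms of the other have valuation $1$.
\end{lemma}

\begin{proof}
The statement is invariant under conjugation by diagonal matrices, so assume $\min w(M)=0$.
Put $t=\min w(N)\geq0$ and $J_i=\Gamma_i\cap\fP$.
For a full $R$-lattice $X\subset D$ let $\kappa(X)=\min\{j\mid\fP^j\subset X\}$.
Then $\kappa(aX)=w(a)+\kappa(X)$ and $\kappa(X\cap X')=\max\{\kappa(X),\kappa(X')\}$.

For $s\in D^\times$ define
\[
X_1=\Gamma_1\cap s^{-1}N,\qquad X_2=M\cap s^{-1}\Gamma_2.
\]
Note that $X_1M\subset X_2$ and $X_2N\subset X_1$.
For non-zero $a\in X_1$ and $b\in X_2$, the matrix $\left(\begin{smallmatrix}a&b\\sa&sb\end{smallmatrix}\right)\in\Lambda$ has rank one.
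Every idempotent other than $0$ and $1$ is conjugate to $e_1$ or $e_2$.
By Lemma~\ref{lem:idem} the matrix is therefore a product of an element of $\Lambda e_i$ and an element of $e_i\Lambda$, for $i=1$ or $i=2$.
In other words, one of the following holds:
\begin{enumerate}
\item[(i)] $a\in c\Gamma_1$ and $b\in cM$ for some $c\in X_1$;
\item[(ii)] $a\in cN$ and $b\in c\Gamma_2$ for some $c\in X_2$.
\end{enumerate}

\emph{Step 1: the case $t=0$.}
Here $MN$ contains a unit of $\Gamma_1$ of the form $\mu\nu$ with $\mu\in M$ and $\nu\in N$, so $\mu^{-1}\in N$.
After another diagonal conjugation $1\in M\cap N$, and all four lattices equal one order $\Gamma$, with radical $J$ say.
Suppose $\Gamma\neq\Delta$, and take $s\in\Delta\setminus\Gamma$ of maximal valuation.
Then $X_1=X_2=\Gamma\cap s^{-1}\Gamma=J$, so $\kappa(J)=\kappa(\Gamma)$.
Let $a\in J$ have minimal valuation.
Both (i) and (ii) force $c\in a\Gamma^\times$, so $b\in a\Gamma$ for all $b\in J$.
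Thus $J=a\Gamma$ and $\kappa(J)>\kappa(\Gamma)$, a contradiction.
Hence $\Gamma=\Delta$.

\emph{Step 2: a dichotomy.}
From now on let $t\geq1$. We claim that for every $s\in D^\times$,
\begin{equation}\label{eq:dich}
X_2=aM\ \text{ for some }a\in X_1,\qquad\text{or}\qquad X_1=bN\ \text{ for some }b\in X_2.
\end{equation}
Take $a\in X_1$ and $b\in X_2$ of minimal valuation.
Suppose $w(a)\le w(b)$.
For any pair $(a,b')$ with $0\neq b'\in X_2$, alternative (ii) would give $w(a)\geq w(b)+t$.
So (i) holds, with $c\in a\Gamma_1^\times$ by minimality, and $b'\in aM$.
Suppose instead $w(a)>w(b)$.
For any pair $(a',b)$ with $0\ne a'\in X_1$, alternative (i) would give $w(b)\geq w(a)$.
So (ii) holds, with $c\in b\Gamma_2^\times$, and $a'\in bN$.

\emph{Step 3: $N=\fP^t$ and $M=\Delta$.}
Suppose $N\neq\fP^t$, and take $s\in\fP^t\setminus N$ of maximal valuation.
Then $X_1=J_1$.
From $NM\subset\Gamma_2$ we get $\kappa(\Gamma_2)\le t+\kappa(M)$, so $\kappa(X_2)=\kappa(M)$.
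This excludes $X_2=aM$ with $a\in J_1$.
By \eqref{eq:dich}, $J_1=bN$ for some $b\in M$ with $sb\in J_2$.
Since $J_1\supset MN$ has an element of valuation $t$, we have $w(b)=0$.

Reflection in the antidiagonal identifies $\Lambda^{\mathrm{op}}$ with $\left(\begin{smallmatrix}\Gamma_2&M\\N&\Gamma_1\end{smallmatrix}\right)\subset M_2(D^{\mathrm{op}})$.
The same argument for this order gives $J_2=Nb'$ with $w(b')=0$.
Now $Nb\subset J_2=Nb'$, and $Nb$ and $Nb'$ have the same index in $\Delta$.
Hence $sb\in J_2=Nb$, contradicting $s\notin N$.
So $N=\fP^t$.
Exchanging the two indices shows that $M$ is also a power of $\fP$, that is, $M=\Delta$.

\emph{Step 4: the diagonal entries.}
Let $t\geq2$, and take $s=\varpi^j$ with $0<j<t$.
Then $X_1=\Gamma_1\cap\fP^{t-j}$ and $sX_2=\Gamma_2\cap\fP^j$, and both lattices contain $\fP^t$.
In \eqref{eq:dich} we have $saM\subset\fP^t$ and $bN\subset\fP^t$.
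Its two alternatives therefore imply, respectively:
\begin{enumerate}
\item[(A$_j$)] $\Gamma_2\cap\fP^j=\fP^t$, and $\Gamma_1$ has an element of valuation $t-j$;
\item[(B$_j$)] $\Gamma_1\cap\fP^{t-j}=\fP^t$, and $\Gamma_2$ has an element of valuation $j$.
\end{enumerate}
If (A$_1$) holds, then $J_2=\fP^t$.
If (B$_1$) holds, then $\Gamma_2$ has an element of valuation $t-1$, so (A$_{t-1}$) fails and (B$_{t-1}$) gives $J_1=\fP^t$.
By symmetry we may assume $J_2=\fP^t$.
Then (B$_{t-1}$) fails, so $\Gamma_1$ has an element $c_0$ of valuation $1$.

Let $a$ be an atom of $\Gamma_1$, and take $s=\varpi^{t-1}$, so that $X_1=J_1$ and $X_2=\fP$.
Consider the pair $(a,\varpi)$.
In case (i), $a\in c\Gamma_1$ with $w(c)=1$.
In case (ii), $a\in\fP^{t+1}\subset c_0\Gamma_1$.
Either way $a$ has a left divisor of valuation $1$, so $w(a)=1$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $\Lambda=(\Lambda_{ij})\subset M_m(D)$ with $m\geq2$.
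If none of the orders $(e_i+e_j)\Lambda(e_i+e_j)$ with $i\neq j$ has a singular irreducible element, then $\Lambda$ is nearly hereditary.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:two}, $\Lambda_{ij}=\fP^{n_{ij}}$ for $i\neq j$.
Put $t_{ij}=n_{ij}+n_{ji}$, so that $\fP^{t_{ij}}\subset\Lambda_{ii}$.
If all $t_{ij}\le1$, then every $\Lambda_{ii}$ contains $\fP$, and we put $t=1$.

Otherwise we may number the indices so that $\Lambda_{mm}$ has radical $\fP^t$ with $t\geq2$.
Then $t_{jm}\geq t$ for all $j<m$.
As $\Lambda_{mm}$ has no element of valuation $1$, Lemma~\ref{lem:two} shows that $t_{jm}=t$ and that the atoms of $\Lambda_{jj}$ have valuation $1$.
The same lemma now forces $t_{ij}\le1$ for $i,j<m$.

In both cases, conjugate by a diagonal matrix so that $n_{im}=0$ for all $i<m$.
Then $n_{mj}=t_{jm}$.
For distinct $i,j<m$, the inclusion $\Lambda_{ij}\Lambda_{jm}\subset\Lambda_{im}$ gives $n_{ij}\geq0$.
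Hence $n_{ij}\in\{0,1\}$, and the relation ``$i=j$ or $n_{ij}=0$'' is a total preorder on $\{1,\dots,m-1\}$.
Numbering these indices accordingly puts $\Lambda$ in normal form of level $t$.
\end{proof}

\begin{proposition}\label{prop:bad}
Let $\Lambda\subset B$ be a $p$-adic order that is not admissible, and let $h,l\geq1$.
Then there are $k\le\dim_FB$ atoms $u_1,\dots,u_k$ and elements $b,y,c\in\Lambda^\bullet$ with
\[u_1\cdots u_k=by^lc,\]
where $y$ is a non-unit, and $\nrd b$ and $\nrd y$ are $h$-th powers.
If $\Lambda$ is tiled, or $B$ is a quaternion algebra over $F$, then one can take $k=2$.
\end{proposition}

\begin{proof}
It suffices to find irreducible elements $x_1,\dots,x_k$ with $x_1\cdots x_k\in be\Lambda$, where $e\neq1$ is idempotent and $b\in\Lambda^\bullet$ has an $h$-th power as its reduced norm.
Indeed, put $y=e+\pi^h(1-e)$.
Then $be\Lambda$ lies in the open set $by^l\Lambda$, and by Lemma~\ref{lem:irr} we may replace the $x_i$ by nearby atoms.

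Write $1$ as a sum of orthogonal primitive idempotents $e_i$.
If $\Lambda$ is tiled, choose them with $e_i\Lambda e_i\cong\Delta$.

\emph{Case 1: some $e_iBe_i$ is not a division algebra.}
The local ring $\Gamma=e_i\Lambda e_i$ then has non-zero singular elements, but no non-trivial idempotents.
By Lemma~\ref{lem:idem} it has a singular irreducible element $x$.
Choose $x'\in\Gamma\setminus\pi\Gamma$ with $xx'=0$.
Applying part 3 of Lemma~\ref{lem:irr} to $x'$, we see that $0$ is a product of at most $\dim_FB$ irreducible elements of $\Gamma$.
By part 2, the idempotent $e=1-e_i$ is a product of as many irreducible elements of $\Lambda$, and we take $b=1$.

This case does not arise for tiled orders.
If $B$ is a quaternion algebra, then $\Gamma=\Lambda$ is stable under the standard involution.
As in \cite{BS}, we can then take for $x'$ the conjugate of $x$, which is irreducible.

\emph{Case 2: every $e_iBe_i$ is a division algebra.}
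Each $e_i$ then lies in a simple component of $B$.
So $\Lambda$ is a product of orders $(\Lambda_{ij})\subset M_m(D)$ whose diagonal matrix units are the $e_i$.
By Lemma~\ref{lem:glue} we may assume that $f=e_1+e_2$ lies in one of these factors, and that $f\Lambda f\subset M_2(D)$ has a singular irreducible element $x$.
We first work in $f\Lambda f$, and write $\Gamma_1,\Gamma_2$ for its diagonal entries.

Write $x=u\phi$ with a column $u$ and a row $\phi$.
Then
\[x\diag(\alpha,\beta)x=u(\phi_1\alpha u_1+\phi_2\beta u_2)\phi.\]
The $R$-linear map $\Gamma_1\oplus\Gamma_2\to D$ given by the bracket has a non-zero kernel, for reasons of rank.
So the kernel contains a pair $(\alpha,\beta)$ that is not divisible by $\pi$, say with $\alpha\notin\pi\Gamma_1$.
It follows that
\begin{equation}\label{eq:xx}
x\diag(\alpha,1)x=x\diag(0,1-\beta)x\in xe_2\Lambda f.
\end{equation}
By Lemma~\ref{lem:irr}, $\diag(\alpha,1)$ is a unit or a product of fewer than $\dim_FD$ irreducible elements.
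Hence \eqref{eq:xx} is a product of $k\le\dim_FD+1\le\dim_FB$ irreducible elements.
In the tiled and quaternion cases we have $\Gamma_1=\Gamma_2=\Delta$.
One of the sets $\phi_i\Delta u_i$ then contains the other, so after renumbering we can take $\alpha=1$ and $k=2$.

There is a non-singular $b'\in f\Lambda f$ with $xe_2\in b'e_2\Lambda$.
This is trivial if $xe_2=0$, and otherwise we let $b'$ have the same second column as $x$.
Multiplying the first column of $b'$ on the right by a suitable element of $\Gamma_1$, we make $\nrd b'$ an $h$-th power.
Finally add $1-f$ to each of the $k$ factors.
They remain irreducible by Lemma~\ref{lem:irr}, and their product lies in $be\Lambda$ for $b=b'+1-f$ and $e=1-e_1$.
\end{proof}

\begin{theorem}\label{thm:local}
Let $\Lambda$ be a $p$-adic order in a semisimple algebra of dimension $d\geq2$.
Then $\rho(\Lambda)<\infty$ if and only if $\rho_d(\Lambda)<\infty$, if and only if $\Lambda$ is admissible.
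The elasticity of an order in $M_m(D)$ with $m\geq2$ is an odd integer or infinite.
\end{theorem}

\begin{proof}
If $\Lambda$ is not admissible, then $\rho_d(\Lambda)=\infty$ by Proposition~\ref{prop:bad}, and so $\rho(\Lambda)=\infty$.
If $\Lambda$ is admissible, then $w$ is bounded on the atoms of each direct factor.
It is thus bounded on the atoms of $\Lambda$, and $\rho(\Lambda)<\infty$.
The last claim follows from Proposition~\ref{prop:near}.
\end{proof}

\subsection{Two Examples}
The orders in this subsection are local rings with non-zero singular elements.
They are therefore not admissible, and have infinite elasticity.

\begin{proposition}\label{prop:ex1}
Let $d\geq3$ and $f=\prod_{i=1}^d(X-ip)$.
The order $\Lambda=\Z_p[X]/(f)\subset\Q_p^d$ satisfies $\rho_{d-1}(\Lambda)<\infty$.
\end{proposition}

\begin{proof}
Let atoms $u_j$ converge to a singular element $x$.
Represent $x$ by a polynomial $g$, so that $g(ip)=0$ for some $i$.
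Adding $f$ if necessary, we may assume $g'(ip)\neq0$.
Represent the $u_j$ by polynomials $g_j\to g$ of bounded degree.
By Hensel's lemma, for large $j$ the polynomial $g_j$ has a root $a_j$, with $a_j\to ip$.
The atom $u_j$ is then divisible by the non-unit $X-a_j$, hence associated to it.
In the limit, $x$ is associated to $X-ip$, and so vanishes in only one coordinate.

The products of at most $d-1$ elements from the closure of the set of atoms thus form a compact set that does not contain $0$.
This set misses some power $J^l$ of the radical, and so $\rho_{d-1}(\Lambda)<l$.
\end{proof}

For the second example, let $E=\F_{125}$, with Frobenius $\sigma$, norm $\Nm$ and trace $\Tr$ over $\F_5$.
Identify $M_3(\F_5)$ with $\operatorname{End}_{\F_5}(E)$.
For $a,b\in E$, the operator $a+b\sigma$ has determinant $\Nm(a)+\Nm(b)$.
If it is non-zero, its kernel has at most $5$ elements, so its rank is at least $2$.
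Let $g=1+\sigma$, which is invertible.
A \emph{flag} is a line in $E$ together with a plane containing it.

\begin{lemma}\label{lem:flags}
Any flag is mapped to any other flag by some element of $E^\times gE^\times$.
\end{lemma}

\begin{proof}
We may assume that the flags are $(\F_5,\F_5+\F_5\beta)$ and $(\F_5,\F_5+\F_5\alpha)$, with $\alpha,\beta\notin\F_5$.
It suffices to find $(x,y,z)\neq0$ in $\F_5^3$ such that the operator $(x+y\alpha)g+zg\beta$ kills some $\xi\in E^\times$.
For then $z\neq0$, and the operator $g(\xi)^{-1}g\xi$ fixes $1$ and sends $\beta$ into $\F_5+\F_5\alpha$.

Put $\gamma=(\beta+\beta^5)/2$, $\delta=(\beta-\beta^5)/2\neq0$ and $\eta=x+y\alpha+z\gamma$.
Then $(x+y\alpha)g+zg\beta=(\eta+z\delta)+(\eta-z\delta)\sigma$.
Its determinant is twice the cubic form
\[\Phi(x,y,z)=\Nm(\eta)+z^2\Nm(\delta)\Tr(\eta/\delta).\]
Suppose that $\Phi$ has no non-trivial zero over $\F_5$.
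A plane cubic over a finite field has a rational point if it is smooth (by the Hasse--Weil bound), if it is absolutely irreducible and singular (its singular point), or if it contains a rational line.
So $\Phi$ defines three conjugate lines.
Comparing at $z=0$ gives $\Phi=\Nm(x+y\alpha+z\gamma')$ for some $\gamma'\in E$.
Evaluating the coefficient of $z$ in this polynomial identity at $(x,y)=(-\alpha,1)$ gives $\gamma'=\gamma$.
Hence $\Tr(\eta/\delta)$ vanishes identically, and $\Tr(1/\delta)=0$.
Also $\Tr(\delta)=0$, so $\delta^3=\Nm(\delta)\in\F_5$.
Cubing is bijective on $E$ and on $\F_5$, so $\delta\in\F_5$.
Then $3\delta=\Tr(\delta)=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:ex2}
Let $V=(E+E\sigma)g^{-1}$, and let $\widetilde V$ be its preimage in $M_3(\Z_5)$.
The order $\Lambda=\Z_5+5\widetilde V\subset M_3(\Q_5)$ satisfies $\rho_2(\Lambda)\le4$.
\end{proposition}

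\begin{proof}
Let $b_0,c_0\in M_3(\F_5)$ have rank $2$, and suppose that $y=b_0c_0$ has rank $1$.
We claim that $b_0\theta^{-1},\theta c_0\in V$ for some $\theta\in\mathrm{GL}_3(\F_5)$.

The operator $1-\sigma$ has rank $2$, and $E^\times$ is transitive on lines and on planes.
So there are $b_1\in E+E\sigma$ with $\im b_1=\im b_0$, and $c_1\in V$ with $\ker c_1=\ker c_0$.
By Lemma~\ref{lem:flags}, some $\lambda g^{-1}\mu$ with $\lambda,\mu\in E^\times$ maps the flag $(c_1(\ker y),\im c_1)$ to the flag $(\ker b_1,b_1^{-1}(\im y))$.
Then $b=b_1\lambda g^{-1}$ and $c=\mu c_1$ lie in $V$, and $bc$ has the same kernel and image as $y$.
After scaling, $bc=y$.
Choose $v_0\notin\im c_0$, and $v$ with $bv=b_0v_0$.
As $b_0v_0\notin\im y$, we have $v\notin\im c$.
Since $\ker c=\ker c_0$, the conditions $\theta c_0=c$ and $\theta v_0=v$ define an invertible $\theta$.
It satisfies $b\theta=b_0$, which proves the claim.

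Since $1\in V$, the set of non-units of $\Lambda$ is $5\widetilde V$, and it contains $25M_3(\Z_5)$.
Write an atom as $5^jY$, where $Y\in M_3(\Z_5)$ has reduction $y\neq0$.
Then $j\in\{1,2\}$, as otherwise $5$ is a proper divisor.
Suppose that $y$ has rank $1$. Then $y\notin V$, so $j=2$.
The Smith normal form gives $Y=B_0C_0$ in $M_3(\Z_5)$, where both factors have reductions of rank $2$.
For a lift $\Theta$ of the matrix $\theta$ from the claim, $25Y=(5B_0\Theta^{-1})(5\Theta C_0)$ is a product of two non-units, a contradiction.

So $y$ has rank at least $2$ for every atom.
Hence no product of two atoms lies in $5^5M_3(\Z_5)$, whereas every product of five non-units does.
\end{proof}

\section{Global Results}

We return to the notation of Section~\ref{sec:ideles}.
If every $\cO_\fp$ is admissible, then $\cO_\fp=\prod_{\fq\mid\fp}\cO_\fq$, with orders $\cO_\fq\subset A_\fq\cong M_{m_\fq}(D_\fq)$.
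In that case let $\fM$ be the finite set of those $\fq$ for which $\cO_\fq$ is not hereditary.
For $\fq\in\fM$ let $t_\fq$ be the level of $\cO_\fq$ if $m_\fq\geq2$, and the least $t\ge1$ with $\fP^t\subset\cO_\fq$ if $m_\fq=1$.

\begin{theorem}\label{thm:main}
Let $\cO$ be any $R_S$-order in a semisimple $K$-algebra $A$ of dimension $d\geq2$.
Then these five conditions are equivalent:
\begin{enumerate}
\item $\rho(\cO)<\infty$,
\item $\rho_k(\cO)<\infty$ for every $k\geq2$,
\item $\rho_d(\cO)<\infty$,
\item $\cO$ is Hermite and $\rho(\cO_\fp)<\infty$ for every $\fp$,
\item $\cO$ is Hermite, and every $\cO_\fp$ is a direct product of orders in division algebras and nearly hereditary orders.
\end{enumerate}
If they hold and $h$ is the exponent of $\cC$, then
\begin{equation}\label{eq:bound}
\rho(\cO)\le\mathsf D(\cC)+\sum_{\fq\in\fM}m_\fq(2t_\fq+h-2).
\end{equation}
In condition 3 one may replace $d$ by $2$ if $A$ is a quaternion algebra over $K$, or if $A$ is central simple and $\cO_\fp$ is tiled whenever $A_\fp$ is not a division algebra.
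\end{theorem}

\begin{proof}
The implications $1\Rightarrow2\Rightarrow3$ are clear, and $4\Leftrightarrow5$ is Theorem~\ref{thm:local}.

To prove $3\Rightarrow5$, note that $\cO$ is Hermite by Theorem~\ref{thm:nonhermite}.
By Lemma~\ref{lem:transfer} we may work in $H=H(\cO)$.
Suppose that $\cO_\fp$ is not admissible.
Given $l$, take $u_1\cdots u_k=by^lc$ in $\cO_\fp$ as in Proposition~\ref{prop:bad}, and view these elements as ideles with all other components equal to $1$.
Then $[b]=[y]=1$.

For each $i$ choose $z_i\in\widehat\cO^\bullet$ with $\fp$-component $1$ and $[z_i]=[u_i]^{-1}$, such that $|z_i|$ is minimal.
Then $u_iz_i$ is an atom of $H$.
Indeed, write it as a product of two elements of $H$.
One of them, say $\gamma$, is a unit at $\fp$.
The part of the other factor away from $\fp$ then has class $[z_i]$ and total valuation $|z_i|-|\gamma|$.
By minimality $|\gamma|=0$, so $\gamma$ is a unit.
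Now
\[(u_1z_1)\cdots(u_kz_k)=b\cdot y^l\cdot(cz_1\cdots z_k)\]
in $H$, so $\rho_d(\cO)\geq l$ for every $l$.
This contradicts 3.
In the two special cases we have $k=2$, which also proves the last assertion.

It remains to show that 5 implies \eqref{eq:bound}.
It suffices to bound $|\alpha|$ by the right-hand side for every atom $\alpha$ of $H$.
For $\fq\in\fM$ we have $w(\alpha_\fq)\le m_\fq(2t_\fq+h-2)$, since otherwise Lemma~\ref{lem:flex} gives a proper left divisor of $\alpha$ with trivial class.

For $\fq\notin\fM$, the atoms of $\cO_\fq$ have valuation $1$ by Proposition~\ref{prop:near} (or trivially, if $m_\fq=1$).
Moreover $\nrd\cO_\fq^\times$ is the full group of integral units of $Z_\fq$.
So these atoms all have the same class $g_\fq$, and $\alpha_\fq$ has a left divisor of valuation $j$ and class $g_\fq^j$ for $0\le j\le w(\alpha_\fq)$.
Form the sequence that contains $w(\alpha_\fq)$ copies of $g_\fq$ for each $\fq\notin\fM$.
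As $\alpha$ is an atom, no proper non-empty subsequence has product $1$.
Hence $\sum_{\fq\notin\fM}w(\alpha_\fq)\le\mathsf D(\cC)$, and \eqref{eq:bound} follows.
\end{proof}

To compare \eqref{eq:bound} with \cite[Theorem 5.5]{Bar}, let $\cO$ be a non-hereditary order of finite elasticity covered by that theorem.
Let $n$ be the degree of $A$, let $\cO'\supset\cO$ be hereditary, and put $v=\sum_{\fq\in\fM}v_\fq([\cO':\cO])$.
Then $m_\fq=1$ for $\fq\in\fM$, and $\sum t_\fq\le nv$ and $h\le\mathsf D(\cC)$.
So \eqref{eq:bound} is less than $2nv+(\#\fM+1)\mathsf D(\cC)$, which is at most the bound $2n\,\#\fM\,(v+\mathsf D(\cC))$ given there.

\begin{corollary}
Let $A$ be central simple, and suppose that every $A_\fp$ is split or a division algebra.
(This holds for $M_n(K)$ and for all algebras of prime degree.)
Then $\cO$ has finite elasticity if and only if it is Hermite and $\cO_\fp$ is hereditary whenever $A_\fp$ is not a division algebra.
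In every other central simple algebra, this criterion fails for some order.
\end{corollary}

\begin{proof}
If $D=F$, an order in normal form has $\Lambda_{ii}=R$ for all $i$, so it is hereditary.
This gives the first claim.
If $A_\fp\cong M_m(D)$ with $m\geq2$ and $D\neq K_\fp$, then $A$ has degree at least $4$, so its orders are Hermite.
Take one that is given by \eqref{eq:example} at $\fp$ and is maximal elsewhere.
\end{proof}

Suppose that $\cO$ is Hermite, $\cC$ is trivial, and $\cO$ is maximal away from one prime $\fp$.
Then $H(\cO)$ is the direct product of $\cO_\fp^\bullet$ and a monoid in which every element has only one length.
Hence
\begin{equation}\label{eq:trivialclass}
\rho(\cO)=\rho(\cO_\fp)\qquad\text{and}\qquad\rho_k(\cO)\le k+\rho_k(\cO_\fp).
\end{equation}
This applies to the order \eqref{eq:hurwitz}, for which $\nrd\widehat\cO^\times=\widehat\Z^\times$.
Its completion at $2$ is \eqref{eq:example} with $m=t=2$, so its elasticity is $3$.

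\begin{corollary}
For every $d\geq3$ there is an order in $\Q^d$, over a suitable ring of $S$-integers of $\Q$, with $\rho_{d-1}<\infty$ and $\rho=\infty$.
There is also a $\Z$-order in $M_3(\Q)$ with $\rho_2<\infty$ and $\rho=\infty$.
\end{corollary}

\begin{proof}
Take a $\Z$-order that has the order of Proposition~\ref{prop:ex1} or~\ref{prop:ex2} as one completion and is maximal elsewhere.
In the first case $\cC$ becomes trivial after inverting finitely many primes other than $p$.
In the second case $\cC$ is already trivial, because every unit of $\Z_5$ is a cube and so is the determinant of a scalar matrix.
Both orders are Hermite, and \eqref{eq:trivialclass} applies.
\end{proof}

\begin{corollary}
Let $G$ be a finite group, and let $r\geq2$.
\begin{enumerate}
\item If $\#G\notin R_S^\times$, then $\rho(R_S[G])=\infty$.
\item The ring $M_r(\cO)$ has finite elasticity if and only if $\cO$ is hereditary.
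\end{enumerate}
\end{corollary}

\begin{proof}
An order of finite elasticity contains every central idempotent of $A$, because all of its completions do.
Applying this to $(\#G)^{-1}\sum_{g\in G}g$ gives 1.

The order $M_r(\cO)$ is Hermite by strong approximation.
If $\cO$ is hereditary, then so is $M_r(\cO)$, and its elasticity is finite.
Conversely, suppose that $\rho(M_r(\cO))<\infty$.
Then $M_r(\cO_\fp)$ is a product of nearly hereditary orders $\Lambda\cong M_r(\cO_\fq)$, which we put in normal form.
Every indecomposable summand of the right module $\Lambda$ occurs at least twice.
So for each $i$ there is $j\neq i$ with $e_i\Lambda\cong e_j\Lambda$, and then $\Lambda_{ii}\supset\Lambda_{ij}\Lambda_{ji}=\Delta$.
Thus $M_r(\cO)$ is hereditary, and therefore so is $\cO$.
\end{proof}

\begin{thebibliography}{GHK06}

\bibitem[BS17]{BS}
N.~R. Baeth and D.~Smertnig, \emph{Arithmetical invariants of local quaternion orders}, arXiv:1706.00572.

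\bibitem[Bar22]{Bar}
C.~Barendrecht, \emph{Finiteness of elasticities of orders in central simple algebras}, Acta Arith. \textbf{206} (2022), 197--221. Statement numbers refer to the preprint \emph{Elasticities of orders in central simple algebras}, arXiv:2110.08047.

\bibitem[CR87]{CR}
C.~W. Curtis and I.~Reiner, \emph{Methods of Representation Theory}, Vols. I and II, Wiley, 1981 and 1987.

\bibitem[Est91]{Estes}
D.~R. Estes, \emph{Factorization in hereditary orders}, Linear Algebra Appl. \textbf{157} (1991), 161--164.

\bibitem[Fr\"o75]{Fro}
A.~Fr\"ohlich, \emph{Locally free modules over arithmetic orders}, J. Reine Angew. Math. \textbf{274/275} (1975), 112--124.

\bibitem[GHK06]{GHK}
A.~Geroldinger and F.~Halter-Koch, \emph{Non-Unique Factorizations}, Chapman \& Hall/CRC, 2006.

\bibitem[HK95]{HK}
F.~Halter-Koch, \emph{Elasticity of factorizations in atomic monoids and integral domains}, J. Th\'eor. Nombres Bordeaux \textbf{7} (1995), 367--385.

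\bibitem[Rei75]{Reiner}
I.~Reiner, \emph{Maximal Orders}, Academic Press, 1975.

\bibitem[Sme13]{Sme13}
D.~Smertnig, \emph{Sets of lengths in maximal orders in central simple algebras}, J. Algebra \textbf{390} (2013), 1--43.

\bibitem[Sme19]{Sme19}
D.~Smertnig, \emph{Factorizations in bounded hereditary Noetherian prime rings}, Proc. Edinb. Math. Soc. \textbf{62} (2019), 395--442.

\bibitem[SV19]{SV}
D.~Smertnig and J.~Voight, \emph{Definite orders with locally free cancellation}, Trans. London Math. Soc. \textbf{6} (2019), 53--86.

\end{thebibliography}

\end{document}
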